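# Counting and synthesizing Boolean formulas: the second-order term of the Shannon function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The size of a Boolean formula is its number of occurrences of variables, and the Shannon function $L(n)$ is the size required by the hardest function of $n$ variables. Riordan and Shannon, and then Lupanov, showed that $L(n)\sim 2^n/\log_2 n$. For De Morgan formulas, Lozhkin refined this to $2^n/L(n)=\log_2 n+O(1)$, leaving the bounded term undetermined.

We determine this term for every finite complete basis. The hardest function, and almost every function, has formula size $2^n/(\log_2(cn)+o(1))$, where $c$ is the growth constant of the read-once functions over the basis. We compute $c$ from a grammar. It equals $2/(2\ln 2-1)=5.177\ldots$ for De Morgan formulas and $7.549\ldots$ for the full binary basis. We also show that formulas of size at most $s$ compute $((c+o(1))n)^s$ functions whenever $s\to\infty$ and $s\le L(n)$. This extends a theorem of Savický and Woods to all sizes and all bases. The main tool is a probabilistic construction of formulas that interpolate arbitrary labels at the rate allowed by counting.

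**Mathematics Subject Classification:** 68Q06, 94C11, 05A16, 05D40

## 1 Introduction

A Boolean formula is a tree that computes a function from its variables by means of a fixed set of gates, called the basis. Over the De Morgan basis $\{\wedge,\vee,\neg\}$, formulas correspond to series-parallel contact networks. One of the oldest questions of complexity theory asks for the size $L(n)$ needed to compute every function of $n$ variables. We refer to [7, 8] for the history of this question and of its analogues in other models.

Riordan and Shannon [14] counted series-parallel networks and deduced that almost all functions need size at least $(1-o(1))2^n/\log n$, where $\log$ is the binary logarithm. Lupanov [12] gave a synthesis method matching this bound. Lozhkin [10] later developed so-called high-accuracy bounds for several models (see also [11]). For De Morgan formulas, they give
$$L(n)=\frac{2^n}{\log n}\left(1+O\!\left(\frac1{\log n}\right)\right).$$
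In other words, each leaf of an optimal formula encodes $\log n+O(1)$ bits of the truth table.

The counting side of the problem is understood more precisely. A function is *read-once* if it has a formula in which no variable is repeated. Such functions have been enumerated over the De Morgan basis [16, 18] and over the full binary basis [17]. Savický and Woods [16] proved that De Morgan formulas of size $s\to\infty$ compute $((c+o(1))n)^s$ functions, where $c=2/(2\ln2-1)$ is the growth constant of read-once functions. Their result requires $s\le 2^n/n^{\alpha(n)}$ with $\alpha(n)\to\infty$, so it does not reach the size of a typical function. To our knowledge, it has remained open whether this constant governs $L(n)$, and even whether $2^n/L(n)-\log n$ converges. The difficulty is that a matching construction has to store information in the shape of the formula at the full rate, although most leaves of a typical shape have very little influence on its value.

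This paper settles both questions. For every finite complete basis, we prove (Theorem 4.1) that
$$L(n)=\frac{2^n}{\log(cn)+O\!\left(\frac{\log\log\log n}{\log\log n}\right)},$$
where $c$ is the growth constant of the read-once functions over that basis. The same estimate holds for almost all functions. We then extend the theorem of Savický and Woods to all sizes up to $L(n)$ (Theorem 4.2). Finally, we determine how much a new gate shortens the formula of a random function (Corollary 4.3).

## 2 Model: Boolean formulas and read-once functions

**Formulas.** A *basis* is a finite set $\Omega$ of Boolean functions, called *gates*, from which every Boolean function can be built. We write $\Delta$ for the largest arity of a gate. The basis is fixed, and all implied constants may depend on it. We use the notation $[M]=\{1,\dots,M\}$ and
$$\delta(n)=\frac{\log\log\log n}{\log\log n}.$$

**Definition 2.1.** A *formula* over $\Omega$ is a rooted ordered tree whose internal nodes are labeled by gates of the appropriate arity and whose leaves are labeled by variables or constants. Its *size* is the number of leaves labeled by variables. We denote by

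- $L_\Omega(f)$ the least size of a formula computing $f$;
- $L_\Omega(n)$ the maximum of $L_\Omega(f)$ over all functions of $x_1,\dots,x_n$;
- $B_\Omega(n,s)$ the number of functions $f$ of $x_1,\dots,x_n$ with $L_\Omega(f)\le s$.

**Remark 2.2.** This is the usual leaf size, in which negations and constants are free. Over the De Morgan basis and the full binary basis, $L_\Omega(f)-1$ is also the least number of binary gates in a formula for a non-constant function $f$.

**Read-once functions.** A function is *read-once* over $\Omega$ if some formula for it contains each variable at most once. This property is preserved when constants are substituted for variables.

The connectives $\neg,\wedge,\vee$ are read-once over every basis. Indeed, $\Omega$ contains a non-monotone gate, and substituting constants in it gives $\neg$. It also contains a gate whose polynomial over $\mathbb F_2$ is not affine. Among its monomials of degree at least two, take one of least degree. Set the variables outside it to $0$, and all but two of its variables to $1$. The result is a conjunction, up to negations. We may therefore use $\neg,\wedge,\vee$ freely, at no cost in size.

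A *derived gate* is a function of at least two variables, depending on all of them, that is obtained from a gate by substituting constants, permuting inputs, and negating inputs or the output. A *reduced formula* has literals at its leaves and derived gates at its internal nodes. Any formula for a non-constant function can be made reduced, without adding occurrences of variables, by propagating constants, deleting irrelevant inputs and absorbing unary gates. A reduced formula on distinct variables computes a read-once function that depends on all of them.

**Disjoint decompositions.** A function is a *disjoint conjunction* (resp. *disjoint sum*) if it equals $h_1\wedge h_2$ (resp. $h_1\oplus h_2$) for non-constant functions on disjoint sets of variables. A function depending on all of its $d\ge3$ variables is *prime* if it cannot be written as $g(h(x_I),x_{[d]\setminus I})$ with $2\le|I|<d$. We use the following classical theorem of Ashenhurst [2] and Kuznetsov [9]; see also [4].

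**Theorem 2.3.** *Let $f$ have at least two variables and depend on all of them. Exactly one of the following holds, where $h_1,\dots,h_d$ are non-constant functions on disjoint sets of variables and $d\ge2$:*

1. *$f=h_1\wedge\dots\wedge h_d$, and no $h_i$ is a disjoint conjunction;*
2. *$\neg f$ has the form 1;*
3. *$f=h_1\oplus\dots\oplus h_d$, and no $h_i$ is a disjoint sum;*
4. *$f=P(h_1,\dots,h_d)$ with $P$ prime.*

*The $h_i$ are unique up to order in cases 1 and 2, and up to order and negations in cases 3 and 4.*

A reduced read-once formula for a prime function has a single gate. Hence the read-once primes are the prime derived gates. We let $\pi_d$ be their number on the variables $x_1,\dots,x_d$, so that $\pi_d=0$ for $d>\Delta$. We set $\varepsilon=1$ if $x_1\oplus x_2$ is read-once over $\Omega$, and $\varepsilon=0$ otherwise.

## 3 Methods

We first specify the read-once functions by a grammar and extract their growth constant $c$. We then show that a leaf of a formula encodes at most $\log(cn)+o(1)$ bits. The last two subsections construct formulas that achieve this rate.

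### 3.1 A grammar specifying read-once functions

Let $r_k$ be the number of read-once functions that depend on exactly the variables $x_1,\dots,x_k$, and put $a_k=r_k/k!$. Define
$$\psi(u)=\ln(1+2u)-u-\varepsilon\bigl(u-\ln(1+u)\bigr)-\frac12\sum_{d=3}^{\Delta}\pi_d\frac{u^d}{d!},\qquad c=c_\Omega=\frac1{\max_{u\ge0}\psi(u)}.\tag{1}$$

**Theorem 3.1.** *We have $a_k\le c^k$ for all $k\ge1$, and $a_k^{1/k}\to c$. Moreover, for every large $K$ there is $k\in(K/2,K]$ with $a_k\ge c^k/k^2$.*

*Proof.* In Theorem 2.3, the functions $h_i$ and the outer function are, up to negations, restrictions of $f$. Thus $f$ is read-once if and only if all of them are.

Let $\mathcal R$ be the labeled class of non-constant read-once functions, and let $\mathcal A,\mathcal X,\mathcal P$ be its subclasses in cases 1, 3 and 4. Write $\mathcal C/\neg$ for the class of pairs $\{h,\neg h\}$ with $h\in\mathcal C$. Theorem 2.3 gives the unambiguous grammar
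$$\begin{aligned}
\mathcal R&=\{x,\neg x\}\cup\mathcal A\cup\neg\mathcal A\cup\mathcal X\cup\mathcal P,\\
\mathcal A&=\mathrm{Set}_{\ge2}(\mathcal R\setminus\mathcal A),\\
\mathcal X&=\{0,1\}\times\mathrm{Set}_{\ge2}\bigl((\mathcal R\setminus\mathcal X)/\neg\bigr)\quad\text{if }\varepsilon=1,\text{ and }\mathcal X=\emptyset\text{ otherwise},\\
\mathcal P&=\textstyle\bigcup_d\,[\pi_d]\times\mathrm{Set}_d(\mathcal R/\neg).
\end{aligned}$$
We translate it into exponential generating functions [6, Chapter II], writing $R(z)=\sum_k a_kz^k=2U(z)$.

The second rule reads $A=e^{R-A}-1-(R-A)$, whence $A=2U-\ln(1+2U)$. In the same way, the third rule gives $X=2\varepsilon(U-\ln(1+U))$. The fourth gives $P=\sum_d\pi_dU^d/d!$. Substituting in $R=2z+2A+X+P$, we obtain
$$\psi(U(z))=z.$$

On $[0,\infty)$ we have $\psi''<0$, and also $\psi(0)=0$, $\psi'(0)=1$ and $\psi'(1/2)\le0$. So $\psi$ has a unique maximum $\rho=1/c$, attained at some $\tau\in(0,1/2]$. The inverse of $\psi|_{[0,\tau]}$ is analytic on $[0,\rho)$ and agrees with $U$ near $0$. Since $U$ has non-negative coefficients, Pringsheim's theorem [6, Theorem IV.6] shows that $U$ converges on $[0,\rho)$. Letting $z\uparrow\rho$ gives $\sum_ka_k\rho^k=2\tau\le1$, so $a_k\le c^k$.

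Since $\psi'(\tau)=0>\psi''(\tau)$, the derivative $R'(z)=2/\psi'(U(z))$ is asymptotic to a positive multiple of $(1-z/\rho)^{-1/2}$ as $z\uparrow\rho$. The Hardy–Littlewood–Karamata theorem [5, Section XIII.5] states that if $b_k\ge0$ and $\sum b_kx^k\sim\gamma(1-x)^{-1/2}$ as $x\uparrow1$, then $\sum_{k\le K}b_k\sim\gamma\sqrt K/\Gamma(3/2)$. It follows that $\sum_{K/2<k\le K}ka_k\rho^k$ has order $\sqrt K$. For some $k$ in this range, $a_k\rho^k$ is therefore at least a constant times $K^{-3/2}$, which exceeds $k^{-2}$ when $K$ is large.

Finally, at least half of the functions counted by $r_k$ are not disjoint conjunctions. The conjunction of two such functions on disjoint variables determines them up to order, so $a_{i+j}\ge a_ia_j/8$. By Fekete's lemma $a_k^{1/k}$ converges, and the two previous bounds identify the limit as $c$. ∎

**Example 3.2.** For the De Morgan basis, $\psi(u)=\ln(1+2u)-u$. The sequence $r_k$ begins with $2,8,64$. The maximum is attained at $\tau=1/2$, so $c=2/(2\ln2-1)$, as in [16]. ∎

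### 3.2 Counting the functions computed by small formulas

For the De Morgan basis, the following bound is, up to the form of the error term, due to Savický and Woods [16]. We obtain it for all bases by cutting formulas into pieces.

**Proposition 3.3.** *Uniformly in $s\ge1$,*
$$\log B_\Omega(n,s)\le s\log(cn)+O\!\left(1+\frac{s\log n}{\sqrt n}\right).$$

*Proof.* Let $K=\lceil\sqrt n\rceil\ge2$, and consider a reduced formula with at most $s$ leaves. While the tree has more than $\Delta K$ leaves, choose a lowest node with at least $K$ leaves below it. This node has at most $\Delta K$ leaves below it. Detach its subtree as a *piece*, and replace it by a new leaf, called a *hole*. The tree that remains at the end is the last piece. Each cut decreases the number of leaves by at least $K-1$, so there are at most $H=\lfloor s/(K-1)\rfloor$ cuts.

Consider a piece with $j$ literals and $e$ holes, so that $j+e\le\Delta K$. List its literals by increasing index of their variables, followed by its holes from left to right. We record the multiset of its $j$ variables. We also record the read-once function of $j+e$ inputs obtained by replacing the listed occurrences by distinct variables. By Theorem 3.1, the number of possible records is at most
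$$\binom{n+j-1}{j}r_{j+e}\le\bigl(c(n+\Delta K)\bigr)^j(c\Delta K)^e.$$

The pairs $(j,e)$ and the records, listed in preorder of the tree of pieces, determine the function computed. The numbers $j$ sum to at most $s$, and the numbers $e$ sum to at most $H$. Including the two constant functions, we get
$$B_\Omega(n,s)\le2+(H+1)(\Delta K+1)^{2H+2}(c\Delta K)^H\bigl(c(n+\Delta K)\bigr)^s.$$
This proves the claim when $s>\Delta K$. When $s\le\Delta K$ there is only one piece, and summing over $j\le s$ gives $B_\Omega(n,s)\le3(c(n+\Delta K))^s$. ∎

### 3.3 Interpolation at the optimal rate

The next theorem is the core of the paper. It provides a set of points on which all labelings have formulas that are as short as counting allows.

**Theorem 3.4.** *There is a constant $\gamma_1$ with the following property. For all large $N$ and all integers $M$ with $N^{1/4}\le M\le N^{3/4}$, there are points $\xi_1,\dots,\xi_M\in\{0,1\}^{N+M}$ such that, for every $\beta\in\{0,1\}^M$, some formula $F$ of size at most*
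$$\frac{M}{\log(cN)-\gamma_1\delta(N)}$$
*satisfies $F(\xi_i)=\beta_i$ for all $i\in[M]$.*

The proof occupies this subsection, and $N$ is assumed large throughout. We build a family of somewhat more than $2^m$ read-once formulas of size $\ell\approx m/\log(cN)$, each of which is rarely true. A set of $m$ random points lies in a prescribed half of the points with probability about $2^{-m}$. We can thus expect some member of the family to select $m$ points with the same label, and we repeat this step until few points remain. The family is designed so that distinct members are weakly correlated, whatever their shapes.

**Cells, clauses and terms.** Apply Theorem 3.1 with $K=\lfloor\frac18\log\log N\rfloor$ to choose $k\in(K/2,K]$ such that $a_k\ge c^k/k^2$. Put
$$w=\left\lfloor\tfrac1{100}\log N\right\rfloor,\qquad t=k(k+1)+1,\qquad\ell=wt.$$
Split $N$ variables into the following disjoint pools:

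- *key* pools $Y_1,\dots,Y_k$, each of size $\lfloor N/k^2\rfloor$;
- *guard* pools $V_1,\dots,V_w$, each of size $\lfloor N/(kw)\rfloor$;
- the pool $Y_0$ of all remaining variables, of size at least $(1-2/k)N$.

A *cell of type $j$* is a function $y\wedge\varphi$, where $y\in Y_j$ is its key and $\varphi$ is a read-once function depending on exactly $k$ variables of $Y_0$. Different pairs $(y,\varphi)$ give different functions.

A *clause of type $b$* is a tuple $(v,S_1,\dots,S_k)$, where $v\in V_b$ is its guard and $S_j$ is a cell of type $j$. It represents the formula $v\vee S_1\vee\dots\vee S_k$, of size $t$. The number $G$ of clauses of type $b$ does not depend on $b$.

A *term* is a tuple $T=(C_1,\dots,C_w)$, where $C_b$ is a clause of type $b$. It represents the formula $C_1\wedge\dots\wedge C_w$, of size $\ell$. A term is *proper* if its $\ell$ variables are distinct. There are $G^w$ terms, and we set
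$$m=\lfloor w\log G-\log N\rfloor,\qquad\text{so that}\qquad2^m\le G^w/N.\tag{2}$$

**Lemma 3.5.** *The following hold.*

1. *$m/(\ell+1)\ge\log(cN)-O(\delta(N))$. Moreover, $m\le(\log N)^3$ and $m/w\ge\ln(2wG)$.*
2. *Given any set of at most $\ell$ variables, the fraction of terms that use one of them is at most $N^{-0.99}$. The fraction of terms that are not proper is at most $N^{-0.99}$.*

*Proof.* The number of cells of a given type is $Q=\lfloor N/k^2\rfloor\binom{|Y_0|}{k}r_k$. By Theorem 3.1 we have $Q\le(cN)^{k+1}$. By the choice of $k$,
$$Q\ge\frac N{2k^2}\,N^k\Bigl(1-\frac3k\Bigr)^k\frac{c^k}{k^2}.$$
Hence $\log Q=(k+1)\log(cN)-O(\log k)$. Since $G=\lfloor N/(kw)\rfloor Q^k$ and $\log w=O(k)$, we obtain
$$\log G=t\left(\log(cN)-O\!\left(\frac{\log k}k\right)\right).$$
Now $(\log k)/k=O(\delta(N))$ and $(\log N)/\ell=O(1/k^2)$, which gives the first bound in part 1. The second follows from $\ell=O(\log N\,(\log\log N)^2)$. For the third, note that $m/w=\log G-O(1)$, whereas $\ln(2wG)=(\ln2+o(1))\log G$.

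A uniformly random term consists of at most $\ell$ independent components, namely its guards and its cells. A component contains a given variable with probability at most $2kw/N\le2\ell/N$. So the term meets a given set of at most $\ell$ variables with probability at most $2\ell^3/N\le N^{-0.99}$. Exposing the components one at a time gives the same bound for the probability that a variable is repeated. ∎

**Tasks.** For a proper term $T$, let $p_T$ be the probability that $T=1$ on a uniform input. A cell is true with probability at most $1/2$, so a clause of $T$ is false with probability between $2^{-k-1}$ and $1/2$. Since $2^k\le(\log N)^{1/8}$,
$$N^{-1/100}\le2^{-w}\le p_T\le\exp(-w2^{-k-1})\le\frac1{2m}.$$
Let $D_T$ be the least even integer with $(D_T+1)p_T\ge m$. Then
$$\lfloor(D_T+1)p_T\rfloor=m,\qquad D_T\ge m^2,\qquad D_T+1\le N^{1/50}.\tag{3}$$
At least half of the terms are proper, and $D_T$ takes at most $N^{1/50}/2$ values. We can therefore fix a value $D$ such that the set $\mathcal T$ of proper terms with $D_T=D$ satisfies
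$$|\mathcal T|\ge G^wN^{-1/50}.\tag{4}$$

Draw $\xi_1,\dots,\xi_M$ independently and uniformly from $\{0,1\}^N$. The last $M$ coordinates will be added later. A *task* is a pair $(W,U)$ with $U\subset W\subseteq[M]$, $|W|=D$ and $|U|=D/2$. A term $T$ *solves* the task if $\{i\in W:T(\xi_i)=1\}$ is a subset of $U$ with exactly $m$ elements.

For proper terms $T,T'$ evaluated on one uniform input, define
$$\theta(T,T')=\min\{\Pr(T'=1\mid T=1),\ \Pr(T=1\mid T'=1)\}.$$

**Lemma 3.6.** *For every task and all $T,T'\in\mathcal T$,*
$$\tfrac12N^{-1/50}2^{-m}\le\Pr(T\text{ solves it})\le2^{-m}$$
*and*
$$\Pr(T\text{ and }T'\text{ both solve it})\le4^{-m}\bigl(1+\theta(T,T')\bigr)^m.$$

*Proof.* Let $I=\{i\in W:T(\xi_i)=1\}$. The size of $I$ is binomial with parameters $D$ and $p_T$. By (3), $m$ is a mode of this distribution, so $\Pr(|I|=m)\ge1/(D+1)\ge N^{-1/50}$. Given $|I|=m$, the probability that $I\subseteq U$ is
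$$\prod_{i=0}^{m-1}\frac{D/2-i}{D-i}=2^{-m}\prod_{i=0}^{m-1}\Bigl(1-\frac i{D-i}\Bigr).$$
The last product lies in $[1/2,1]$ because $D\ge m^2$. This proves the first claim.

By symmetry, assume that $\theta=\theta(T,T')=\Pr(T'=1\mid T=1)$. Condition on $I$ being a given $m$-subset of $U$. The points remain independent, and the number $J$ of indices $i\in I$ with $T'(\xi_i)=1$ is binomial with parameters $m$ and $\theta$.

For $T'$ to solve the task, the set $\{i\in W\setminus I:T'(\xi_i)=1\}$ must have $m-J$ elements and lie in $U\setminus I$. Given $J$ and its size, this set is uniformly distributed. As $|U\setminus I|\le|W\setminus I|/2$, the conditional probability that $T'$ solves the task is at most
$$\mathbb E\,2^{-(m-J)}=\Bigl(\frac{1+\theta}2\Bigr)^m.$$
Multiplying by $\Pr(T\text{ solves it})\le2^{-m}$ gives the second claim. ∎

**Correlations between terms.** The keys and guards are there to make the next lemma true. They expose any difference between two clauses with only $O(k)$ variables, although a clause has about $k^2$ variables.

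**Lemma 3.7.** *If two proper terms differ in exactly $d$ of their $w$ clauses, then $\theta(T,T')\le e^{-\kappa d}$, where $\kappa=81^{-k}/(20k)$.*

*Proof.* Write the clauses of $T$ and $T'$ as $C_b=v_b\vee E_b$ and $C'_b=v'_b\vee E'_b$, where $E_b$ and $E_b'$ are the disjunctions of the cells. For each $b$ with $C_b\ne C'_b$, we define an assignment $\alpha_b$ of at most $4k$ non-guard variables of these two clauses.

- Suppose that the cells of some type $j$ differ. Assign their at most $2k+2$ variables so that they take different values. Set the at most $2k-2$ keys of the other cells to $0$; these keys lie in other pools. Then $\alpha_b$ forces $(E_b,E_b')$ to be $(1,0)$, or forces it to be $(0,1)$.
- Otherwise, $v_b\ne v'_b$. Set all keys of the clause to $0$. Then $\alpha_b$ forces $E_b=E'_b=0$.

Call $b$ *good* if $\alpha_b$ forces $E'_b=0$ and, in addition, either $\alpha_b$ forces $E_b=1$ or $v_b\ne v'_b$. After exchanging $T$ and $T'$ if necessary, at least $d/2$ indices are good.

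A variable lies in at most one clause of $T$ and at most one clause of $T'$. So the domain of $\alpha_b$ meets at most $4k$ of the other domains. We can greedily select a set $\mathcal I$ of at least $d/(2(4k+1))\ge d/(10k)$ good indices whose domains are pairwise disjoint.

From now on, condition a uniform input on $T=1$. Let $\zeta$ be the vector of all non-guard variables. The probability of a value of $\zeta$ is proportional to $2^{-\#\{b\,:\,E_b(\zeta)=0\}}$. Flipping one coordinate changes this weight by a factor of at most $2$, because $T$ is proper. Hence each coordinate takes each value with probability at least $1/3$, given all the other coordinates. By averaging, the same holds given any subset of them.

It follows that $\zeta$ agrees with $\alpha_b$ with probability at least $3^{-4k}=81^{-k}$, given any values of variables of $\zeta$ outside the domain of $\alpha_b$. Let $H$ be the number of $b\in\mathcal I$ for which $\zeta$ agrees with $\alpha_b$. Exposing the disjoint domains one after another, we get
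$$\mathbb E\,2^{-H}\le\bigl(1-\tfrac12\,81^{-k}\bigr)^{|\mathcal I|}\le e^{-\kappa d}.$$

Given $\zeta$, the variables of the guard pools are independent. The guard $v_b$ equals $1$ if $E_b=0$, and all other variables of these pools are uniform. If $b$ is good and $\zeta$ agrees with $\alpha_b$, then $C'_b=v'_b$. Moreover $v'_b$ is uniform, since either $E_b=1$ or $v'_b$ does not occur in $T$. The guards $v'_b$ are distinct, so $T'=1$ has conditional probability at most $2^{-H}$. Averaging over $\zeta$ completes the proof. ∎

Since $\frac18\log81<0.793$, our choice of parameters gives
$$\kappa w\ge(\log N)^{1/5}.\tag{5}$$

**Solving all tasks at once.** We now combine a second moment estimate with concentration for the largest family of disjoint solutions. This last device is due to Bollobás [3]; see also [1].

**Lemma 3.8.** *With positive probability, every task is solved by some term of $\mathcal T$.*

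*Proof.* Write $T\sim T'$ if $T$ and $T'$ share a variable, which includes the case $T=T'$. We claim that, for every $T\in\mathcal T$,
$$\sum_{T'\in\mathcal T,\ T'\sim T}\bigl(1+\theta(T,T')\bigr)^m\le3G^wN^{-0.99}.\tag{6}$$
We split the sum according to the number $d$ of clauses in which $T'$ differs from $T$.

Suppose first that $d\le w/4$. By Lemma 3.7 and (5),
$$1-\theta\ge\tfrac12\min(\kappa d,1)\ge2d/w.$$
By Lemma 3.5(1), this gives $(1+\theta)^m\le2^me^{-md/w}\le2^m(2wG)^{-d}$. There are at most $(wG)^d$ terms for each $d$. By (2), their total contribution is at most $2^{m+1}\le2G^w/N$.

Suppose next that $d>w/4$. Then $\theta\le e^{-\kappa w/4}\le1/m$ by (5), so $(1+\theta)^m\le e$. By Lemma 3.5(2), these terms contribute at most $eG^wN^{-0.99}$. This proves (6).

Now fix a task. Let $Z$ be the number of terms of $\mathcal T$ solving it, and let $Z_2$ be the number of ordered pairs $T\sim T'$ of such terms. Let $Z^*$ be the largest number of such terms having pairwise disjoint sets of variables. By Lemma 3.6, (4) and (6),
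$$\mathbb EZ\ge\tfrac12G^w2^{-m}N^{-0.04},\qquad\mathbb EZ_2\le3G^{2w}4^{-m}N^{-0.99}.$$
Turán's theorem says that a graph with $Z$ vertices and average degree $\bar d$ has an independent set of size at least $Z/(\bar d+1)$. Thus $Z^2\le Z^*Z_2$. The Cauchy–Schwarz inequality then yields
$$\mathbb EZ^*\ge\frac{(\mathbb EZ)^2}{\mathbb EZ_2}\ge\frac{N^{0.91}}{12}\ge N^{0.9}.$$

The quantity $Z^*$ is a function of $N$ independent vectors, each listing the values of one variable at the $M$ points. Changing one vector changes $Z^*$ by at most $1$, since at most one term of a disjoint family uses that variable. For such a function, the bounded differences inequality [13] gives $\Pr(Z^*\le\mathbb EZ^*-x)\le e^{-2x^2/N}$ for $x>0$. Hence
$$\Pr(Z^*=0)\le\exp(-2N^{0.8}).$$
There are at most $3^M\le3^{N^{3/4}}$ tasks, and a union bound concludes. ∎

*Proof of Theorem 3.4.* Fix points as in Lemma 3.8. Add $M$ variables $h_1,\dots,h_M$, where $h_j(\xi_i)=1$ if and only if $i\le j$.

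Given $\beta$, we construct a decision list [15], that is, a sequence of rules in which the first applicable rule gives the output. Let $\mathcal U$ be the set of indices to which no rule applies so far. Initially $\mathcal U=[M]$.

While $|\mathcal U|\ge D$, let $W$ consist of the $D$ smallest elements of $\mathcal U$, and let $j=\max W$. Choose $U\subset W$ of size $D/2$ on which $\beta$ has a constant value $\beta^*$. Let $T$ solve the task $(W,U)$, and append the rule

> if $h_j\wedge T$, then output $\beta^*$.

Within $\mathcal U$, this rule applies to exactly $m$ indices, and it labels all of them correctly. Remove them from $\mathcal U$.

When fewer than $D$ indices remain, go through them in increasing order. For each such $i$, append the rule "if $h_i$, then output $\beta_i$".

A rule with condition $\Phi$, followed by a list computed by $F'$, is computed by $\Phi\vee F'$ or by $\neg\Phi\wedge F'$, according to its output. We end the list with a constant. The resulting formula has size at most
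$$\frac Mm(\ell+1)+D\le M\left(\frac{\ell+1}m+N^{-1/5}\right).$$
The theorem follows from Lemma 3.5(1). ∎

### 3.4 From interpolation to synthesis

To compute a function on the whole cube, we tile the cube with translates of the point set just constructed. This step follows the partitions of the cube used by Lupanov [12] and the regular partitions of Lozhkin [10].

**Proposition 3.9.** *There is a constant $\gamma_2$ with the following property. For large $n$, the cube $\{0,1\}^n$ has a partition into blocks of equal cardinality $\nu\le2n^{5/2}$ such that every function vanishing outside a union of $J$ blocks has a formula of size at most*
$$\frac{J\nu}{\lambda},\qquad\text{where }\lambda=\log(cn)-\gamma_2\delta(n).$$

*Proof.* Put $g=\lfloor\frac12\log n\rfloor$, $M=2^g$, $q=\lceil2\log n\rceil$ and $N=n-g-q-M$. Write an input as
$$(u,x,z)\in\{0,1\}^g\times\{0,1\}^{N+M}\times\{0,1\}^q.$$
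Take the $M$ points of Theorem 3.4 and index them as $\xi(u)$, $u\in\{0,1\}^g$. Let $s_0$ be the size bound in that theorem. For $\sigma\in\{0,1\}^{N+M}$, define the block
$$\Gamma_\sigma=\{(u,x,z):x=\xi(u)\oplus\sigma\}.$$
These blocks partition the cube, and each has $\nu=2^qM\le2n^{5/2}$ elements. The indicator $\chi_\sigma$ of a block has a disjunctive normal form of size at most $Mn$.

Let $f$ be any function, and fix $\sigma$ and $z$. By Theorem 3.4, there is a formula $F_{\sigma,z}$ of size at most $s_0$ with $F_{\sigma,z}(\xi(u))=f(u,\xi(u)\oplus\sigma,z)$ for all $u$. The formula $F_{\sigma,z}(x\oplus\sigma)$ has the same size, since it only negates some variables.

Combine these $2^q$ formulas by a complete decision tree on $z$. Each test has the form $(z_i\wedge\cdot)\vee(\neg z_i\wedge\cdot)$ and adds two leaves. Taking the conjunction with $\chi_\sigma$, we obtain a formula for $f\wedge\chi_\sigma$ of size at most
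$$Mn+2^q(s_0+2)=\nu\left(\frac{s_0}M+O(n^{-1/2})\right).$$
Since $N=n-O(\sqrt n)$, this is at most $\nu/\lambda$ for a suitable $\gamma_2$. It remains to take the disjunction over the $J$ blocks. ∎

## 4 Results

We now put the counting bound and the construction together. We then evaluate the constant $c_\Omega$ for some standard bases.

### 4.1 Formula size of the hardest and of random functions

**Theorem 4.1.** *Let $\Omega$ be a basis, and let $c=c_\Omega$ be given by (1). For large $n$, every function $f$ of $n$ variables satisfies*
$$L_\Omega(f)\le\frac{2^n}{\log(cn)-\gamma_2\delta(n)},$$
*and all but a fraction $o(1)$ of them satisfy*
$$L_\Omega(f)\ge\frac{2^n}{\log(cn)+n^{-1/3}}.$$
*In particular,*
$$L_\Omega(n)=\frac{2^n}{\log n}-\bigl(\log c_\Omega+o(1)\bigr)\frac{2^n}{(\log n)^2}.$$

*Proof.* The upper bound is Proposition 3.9 with $J=2^n/\nu$.

For the lower bound, let $s=\lfloor2^n/(\log(cn)+n^{-1/3})\rfloor$. By Proposition 3.3,
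$$\log B_\Omega(n,s)\le2^n-\tfrac12sn^{-1/3}$$
for large $n$. So the fraction of the $2^{2^n}$ functions that have $L_\Omega(f)\le s$ tends to $0$. The last statement follows by expanding the two bounds. ∎

### 4.2 The number of functions of a given formula size

**Theorem 4.2.** *If $n\to\infty$ and $s\to\infty$ with $s\le L_\Omega(n)$, then*
$$B_\Omega(n,s)=\bigl((c_\Omega+o(1))\,n\bigr)^s.$$

*Proof.* The upper bound is Proposition 3.3. For the lower bound we distinguish three ranges.

If $s\le\sqrt n$, read-once functions suffice. We have $B_\Omega(n,s)\ge\binom nsr_s\ge(n-s)^sa_s$, and $a_s^{1/s}\to c$ by Theorem 3.1.

If $\sqrt n<s<n^3$, put $j=\lfloor n^{1/4}\rfloor$, $J=\lfloor s/(j+2)\rfloor$ and $q=\lceil3\log n\rceil$. Fix a decision tree on $q$ variables with $J$ leaves, all reachable. At each leaf, place a read-once function depending on exactly $j$ of the other variables. Different choices give different functions, each with a formula of size at most $J(j+2)\le s$. Hence
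$$\log B_\Omega(n,s)\ge J\log\left(\binom{n-q}jr_j\right)=Jj\bigl(\log(cn)-o(1)\bigr).$$
This suffices, because $Jj=s(1-O(n^{-1/4}))$.

If $s\ge n^3$, apply Proposition 3.9 with $J=\lfloor s\lambda/\nu\rfloor$. There are at least $J$ blocks, since $s\le L_\Omega(n)\le2^n/\lambda$. All $2^{J\nu}$ functions vanishing outside $J$ fixed blocks have formula size at most $s$. Thus
$$\log B_\Omega(n,s)\ge s\lambda-\nu=s\bigl(\log(cn)-o(1)\bigr).\qquad∎$$

### 4.3 Explicit constants and comparison of bases

For the full binary basis, $\psi(u)=\ln(1+2u)+\ln(1+u)-2u$. Its maximum is attained at $\tau=(\sqrt5-1)/4$, which gives
$$c=\left(3\ln\frac{1+\sqrt5}2-\ln2-\frac{\sqrt5-1}2\right)^{-1}=7.5497\ldots$$
This agrees with the growth constant of read-once functions found by Voblyi [17]. Table 1 lists further values obtained from (1). There, $\mathrm{maj}$ is the majority of three bits and $\mathrm{mux}(x,y,z)=(x\wedge y)\vee(\neg x\wedge z)$.

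| Basis $\Omega$ | $\varepsilon$ | $\pi_3$ | $c_\Omega$ | $\log c_\Omega$ |
|---|---|---|---|---|
| $\wedge,\vee,\neg$ | 0 | 0 | 5.18 | 2.37 |
| $\wedge,\vee,\neg,\mathrm{maj}$ | 0 | 8 | 6.54 | 2.71 |
| all gates of arity at most 2 | 1 | 0 | 7.55 | 2.92 |
| $\wedge,\vee,\neg,\mathrm{mux}$ | 0 | 24 | 8.04 | 3.01 |
| all gates of arity at most 3 | 1 | 104 | 13.45 | 3.75 |

**Table 1.** Rounded values of the constant in Theorems 4.1 and 4.2.

The leading term $2^n/\log n$ is the same for all bases. The second term detects every strict enlargement of the class of read-once functions.

**Corollary 4.3.** *Let $\Omega$ and $\Omega'$ be bases such that every gate of $\Omega$ is read-once over $\Omega'$. If every gate of $\Omega'$ is also read-once over $\Omega$, then $L_\Omega(f)=L_{\Omega'}(f)$ for all $f$. Otherwise $c_{\Omega'}>c_\Omega$, and almost all functions $f$ of $n$ variables satisfy*
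$$L_\Omega(f)-L_{\Omega'}(f)=\left(\log\frac{c_{\Omega'}}{c_\Omega}+o(1)\right)\frac{2^n}{(\log n)^2}.$$

*Proof.* Replacing a gate by a read-once formula does not increase size. This proves the first claim, and shows that every read-once function over $\Omega$ is read-once over $\Omega'$. In particular $\varepsilon\le\varepsilon'$ and $\pi_d\le\pi'_d$ for all $d$.

If all these inequalities were equalities, the numbers $r_k$ would be the same for both bases, and so would the read-once functions. In the second case, one of them is therefore strict. By (1), we then have $\psi_{\Omega'}(u)<\psi_\Omega(u)$ for all $u>0$, whence $c_{\Omega'}>c_\Omega$. The estimate follows from Theorem 4.1. ∎

For example, adding $\oplus$ to the De Morgan basis saves $(0.544\ldots+o(1))\,2^n/(\log n)^2$ leaves for almost every function.

## 5 Conclusion and perspectives

We have shown that the counting bound for formula size is exact to second order, for every finite complete basis. Each leaf of an optimal formula for a random function encodes $\log(cn)+o(1)$ bits, as many as a leaf of a large read-once formula can encode. The same constant describes the number of functions at every formula size tending to infinity, up to the largest one.

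Two questions remain open. The first concerns the error term in the denominator, which is $n^{-1/3}$ in our lower bound but $O(\delta(n))$ in our upper bound. The loss comes from the cells, whose size is limited to $O(\log\log n)$ by Lemma 3.7 and condition (5). An outer formula more sensitive than a conjunction of clauses might allow larger cells.

The second concerns the cost measure. We count leaves, whereas Lupanov [12] and Lozhkin [10] also treat gates with arbitrary positive weights. In that setting the connectives used to assemble cells may be more expensive than the best gates, and our construction does not apply as it stands. It would be interesting to know for which weighted bases a constant of the same kind exists.
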